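\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}

\title{A short proof of the scattering rule\\ for the $A^{(1)}_M$ automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatayama, Hikami, Inoue, Kuniba, Takagi and Tokihiro showed that two
solitons in the box-ball system with general box and carrier capacities
scatter by the combinatorial $R$ matrix of $U'_q(A^{(1)}_{M-1})$.
A short proof is given.
The Yang-Baxter equation reduces the problem to boxes of capacity one,
where reversibility forces the solitons to separate after they meet.
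No collision has to be computed, and neither tau functions nor rigged
configurations are used.
Both capacities may be inhomogeneous, and either soliton may be the faster.
\end{abstract}

\section{Introduction}

The box-ball system of Takahashi and Satsuma \cite{TS} is a cellular
automaton in which blocks of balls behave as solitons.
Its extension to $M$ kinds of balls, boxes of capacities $\theta_n$ and
carriers of capacities $\kappa_t$ is the $A^{(1)}_M$ automaton of
\cite{HHIKTT}.
The main theorem of that paper, Theorem 3.10, concerns two solitons of
amplitudes $l>k$ and constant capacities $\theta,\kappa$.
The larger soliton overtakes the smaller if $\min(l,\kappa)>\max(k,\theta)$,
the smaller overtakes the larger if $\min(l,\theta)>\max(k,\kappa)$,
and otherwise they do not collide.
In a collision their labels change by the combinatorial $R$ matrix of
$U'_q(A^{(1)}_{M-1})$.
Theorem 3.9 there gives the same rule when $\kappa$ is large and
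$\theta_n<l$ for almost all $n$.

The difficult point is that two solitons emerge from the collision at all.
For $\theta=1$ the rule goes back to \cite{TNS}, and it is proved in
\cite{FOY} by following the collision of highest weight elements
step by step.
For general capacities, \cite{HHIKTT} reduces the problem to one kind of
ball, estimates a two soliton solution ultradiscretized from the discrete KP
equation, and then treats several cases by exchanging space and time.
Later, \cite[Section 5]{HKOTY} handled a finite stretch of large boxes by
moving it out of the way with $R$ matrices.
The general initial value problem was solved through rigged configurations
and their tau functions \cite{KOSTY,KSY}.

The purpose of this paper is to prove both theorems from three standard
properties of the $R$ matrix, listed in Section \ref{sec:R}.

In Section \ref{sec:aut} we obtain states with arbitrary box capacities from
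states with boxes of capacity one.
We let carriers of capacities $\theta_n$ pass a fixed point and regard their
loads as the contents of the boxes.
The Yang-Baxter equation says that this map respects the time evolutions.
For one kind of ball and constant capacity it is, up to indexing, the duality
map of Croydon and Sasada \cite{CS}.
It is also close to the rearrangement in \cite{HKOTY} and to the vertex
operator of \cite{KOSTY}, and the underlying argument is Baxter's \cite{B}.
The two conserved quantities we need are from \cite{FOY,Fu}, and we include
their proofs.

In Section \ref{sec:scat} we study the scattering.
A reversible system cannot stay forever in a finite set that it has entered
from outside, so the two solitons must separate.
This is a finite version of the classical argument of Schwarzschild and
Littlewood against capture in celestial mechanics \cite{L}.
The use of commutativity to single out the carrier of capacity $k+1$ is taken
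from \cite{FOY}.
The final result, Theorem \ref{th:main}, contains Theorems 3.9 and 3.10 of
\cite{HHIKTT} and the extension to varying capacities mentioned after them.
Section \ref{sec:sum} is a summary.

\section{Automata and their carriers}\label{sec:aut}

\subsection{Crystals and the isomorphism}\label{sec:R}

We write $a\wedge l=\min(a,l)$.
Let $B_a$ be the set of weakly increasing words of length $a$ in the letters
$1,\dots,M+1$.
It is the $U'_q(A^{(1)}_M)$-crystal of $a$-fold symmetric tensors.
The letter $1$ is a vacancy, the other letters are \emph{balls}, and
$u_a=1\cdots1\in B_a$.
Let $B'_a\subset B_a$ consist of the words without the letter $1$.
After every letter is lowered by one, this is the corresponding
$U'_q(A^{(1)}_{M-1})$-crystal.

Knuth equivalence of words is generated by
\[
yzx\equiv yxz\quad(x<y\le z),\qquad xzy\equiv zxy\quad(x\le y<z).
\]
Deleting all the $1$'s preserves it.
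Indeed, a relation involving a $1$ has $x=1$ and turns into an identity.

We use the following properties of the combinatorial $R$ matrix
$R:B_a\ot B_{a'}\to B_{a'}\ot B_a$.
\begin{itemize}
\item[(R1)] $R(p\ot q)$ is the unique element
$\tilde q\ot\tilde p\in B_{a'}\ot B_a$ such that
$q\,p\equiv\tilde p\,\tilde q$.
See \cite{Sh}, where tensor factors are written in the opposite order.
\item[(R2)] The Yang-Baxter equation
$(R\ot1)(1\ot R)(R\ot1)=(1\ot R)(R\ot1)(1\ot R)$ holds on
$B_a\ot B_{a'}\ot B_{a''}$ \cite{KMN,NY}.
\item[(R3)] For $v\in B_a$ and a letter $z$, we have $R(v\ot z)=o\ot v'$.
Here $o$ is the largest letter of $v$ smaller than $z$, or the largest letter
of $v$ if none is smaller, and $v'$ arises from $v$ by exchanging one $o$ for
$z$ \cite{NY}.
\end{itemize}
By (R1), $R$ is a bijection whose inverse is again $R$, and
$R(u_a\ot u_{a'})=u_{a'}\ot u_a$.
The $R$ matrix $R':B'_a\ot B'_{a'}\to B'_{a'}\ot B'_a$ of
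$U'_q(A^{(1)}_{M-1})$ is also characterized by (R1).
For $M=1$ it is the only map between these one-element sets.

\subsection{Automaton}

Fix positive integers $\theta_n$ $(n\in\Z)$.
A \emph{state} is a sequence $p=(p_n)$ with $p_n\in B_{\theta_n}$ and
$p_n=u_{\theta_n}$ for almost all $n$.
The time evolution $T_\kappa p=(p'_n)$ is defined by
\begin{equation}\label{eq:evol}
R(v_{n-1}\ot p_n)=p'_n\ot v_n,\qquad v_n=u_\kappa\ \text{ for } n\ll0 .
\end{equation}
We call $v_n\in B_\kappa$ the load of the carrier after box $n$.

When all $\theta_n=1$ we speak of \emph{basic} states $w=(w_i)$, and of
\emph{sites} instead of boxes.
On basic states $T_1$ is the translation by one site to the right.
By (R3), $R(v\ot1)=1\ot v'$ holds only if $v=v'=u_a$.
So a carrier crossing vacant sites, rightwards with $R$ or leftwards with
$R^{-1}$, loses a ball at each site until it is empty.
Hence $T_a$ is a bijection on basic states, and its inverse is computed by
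sending an empty carrier from the right.
Also, $T_a$ strictly increases the positions of the first and the last ball,
because the carrier leaves a $1$ at the first ball and is loaded after the
last.

Let $C_a(w)\in B_a$ be the load between sites $0$ and $1$ in the
computation of $T_aw$.

\begin{lemma}\label{lem:ybe}
For every basic state $w$ we have $T_{a'}T_aw=T_aT_{a'}w$ and
\[
R\bigl(C_{a'}(T_aw)\ot C_a(w)\bigr)=C_a(T_{a'}w)\ot C_{a'}(w).
\]
\end{lemma}

\begin{proof}
Consider $u_{a'}\ot u_a\ot w_i\ot\cdots\ot w_j$, with $i$ to the left of all
the balls.
Move both carriers to the right end and then exchange them by $R$.
By (R2) the result is the same if we exchange them first, which gives
$u_a\ot u_{a'}$, and then move them.
Comparing the sites gives the first identity.
Comparing the carriers for $j=0$ gives the second.
\end{proof}

\subsection{Conserved quantities}

A \emph{run} of a basic state is a maximal weakly decreasing block of
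consecutive balls.
A run starts at site $i+1$ exactly when $w_i<w_{i+1}$.

\begin{lemma}[\cite{FOY,Fu}]\label{lem:cons}
On basic states, $T_a$ preserves
\begin{itemize}
\item[(1)] the Knuth class of the word of balls read from right to left,
\item[(2)] the number of runs.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w'=T_aw$.

(1) By (R1), $w_iv_{i-1}\equiv v_iw'_i$.
Hence $w_j\cdots w_i\,u_a\equiv u_a\,w'_j\cdots w'_i$ for $i\ll0\ll j$.
Now delete the $1$'s.

(2) Put $N=M+1$.
A \emph{lift} of $w$ is a sequence of integers $\hat w_i$, congruent to $w_i$
modulo $N$, with $\hat w_i-N<\hat w_{i+1}\le\hat w_i$.
Its total decrease is $N$ times the number of $i$ with $w_i<w_{i+1}$, that
is, $N$ times the number of runs.

Fix a lift, and let $V_i$ be the set of integers congruent to a letter of
$v_i$.
Let $o_i$ be the largest element of $V_{i-1}$ smaller than $\hat w_i$.
By (R3), $o_i$ is congruent to $w'_i$.
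The set $V_i$ contains $\hat w_i-N$ and has no element strictly between $o_i$
and $\hat w_i$.
Since $\hat w_i-N<\hat w_{i+1}\le\hat w_i$, it follows that
\[
o_i-N<\hat w_i-N\le o_{i+1}\le o_i .
\]
So $(o_i)$ is a lift of $w'$.
For large $|i|$ we have $o_i=\hat w_i-N$, so the two lifts have the same
total decrease.
\end{proof}

\subsection{Reduction to boxes of capacity one}

Return to arbitrary capacities $\theta_n$.
For a basic state $w$, define basic states $w^{(n)}$ $(n\in\Z)$ and a
sequence $\Phi(w)$ by
\[
w^{(0)}=w,\qquad T_{\theta_n}w^{(n)}=w^{(n-1)},\qquad
\Phi(w)_n=C_{\theta_n}(w^{(n)})\in B_{\theta_n}.
\]

\begin{proposition}\label{prop:Phi}
\leavevmode
\begin{itemize}
\item[(1)] $\Phi(w)$ is a state, and $T_\kappa\Phi(w)=\Phi(T_\kappa w)$ for
every $\kappa$.
\item[(2)] For each $n$, the boxes $m\le n$ of $\Phi(w)$ are determined by the
part of $w^{(n)}$ on the sites $\le0$.
The boxes $m>n$ are determined by its part on the sites $>0$.
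\end{itemize}
\end{proposition}

\begin{proof}
(1) Every $T_a$ advances the first and the last ball.
So all the balls of $w^{(n)}$ lie on sites $>0$ for $n\ll0$, and all the balls
of $w^{(n-1)}$ lie on sites $\le0$ for $n\gg0$.
In both cases $\Phi(w)_n=u_{\theta_n}$.

Put $v_n=C_\kappa(w^{(n)})$, which equals $u_\kappa$ for $n\ll0$.
By commutativity, $(T_\kappa w)^{(n)}=T_\kappa(w^{(n)})$.
Lemma \ref{lem:ybe} for the state $w^{(n)}$, with $a=\theta_n$ and
$a'=\kappa$, therefore reads
\[
R\bigl(v_{n-1}\ot\Phi(w)_n\bigr)=\Phi(T_\kappa w)_n\ot v_n .
\]
This is (\ref{eq:evol}).

(2) The part of $w$ on the sites $\le0$ determines $C_a(w)$ and the part of
$T_aw$ on those sites.
Apply this to $w^{(n)},w^{(n-1)},\dots$ in turn.
Running the carrier backwards, the part of $T_aw$ on the sites $>0$ determines
$C_a(w)$ and the part of $w$ on those sites.
Apply this to $w^{(n+1)},w^{(n+2)},\dots$ in turn.
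\end{proof}

\section{Combinatorial $R$ matrix and the scattering of solitons}
\label{sec:scat}

\subsection{Solitons}

For $b\in B'_l$ and $x\in\Z$, let $s_b(x)$ be the basic state whose balls are
the letters of $b$, placed in weakly decreasing order on the sites
$x+1,\dots,x+l$.
It is a \emph{soliton} with \emph{amplitude} $l$ and \emph{label} $b$.

\begin{lemma}\label{lem:one}
Put $m=a\wedge l$. Then $T_as_b(x)=s_b(x+m)$, and after site $j$ the carrier
holds exactly the balls of the sites $j-m+1,\dots,j$.
\end{lemma}

\begin{proof}
Let $w=s_b(x)$, and suppose that the carrier reaches site $j$ with the balls
of the sites $j-m,\dots,j-1$.
By induction it suffices to show that it leaves $w_{j-m}$ there.

If $w_{j-m}$ is a ball, it is the largest letter of the load.
Either $w_j=1$, or $w_j$ is a ball, in which case $m<l$ and the carrier is
full of balls $\ge w_j$.
In both cases (R3) selects the largest letter.

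If $w_{j-m}=1$, the load contains a $1$.
If it also contains a ball, then $x+1<j\le x+m$, so $w_j$ is a ball no larger
than any ball of the load.
With or without such a ball, (R3) selects $1$.
\end{proof}

We write $p+p'$ for the superposition of two states that occupy disjoint sets
of boxes.
Lemma \ref{lem:one} has the following consequence for two basic solitons.
\begin{itemize}
\item[(F)] If the number of vacant sites between them is at least the
amplitude of the left one, then the carrier is empty when it reaches the right
one. So $T_a$ moves each of them as if it were alone.
\end{itemize}

For general capacities, define $\Lambda_l(n)$ by $\Lambda_l(0)=0$ and
$\Lambda_l(n)-\Lambda_l(n-1)=\theta_n\wedge l$.
(These sums also occur in the tau functions of \cite{HHIKTT}.)
Let $S_b(x)$ be the state whose box $n$ holds the balls of $s_b(x)$ on the
sites $\Lambda_l(n-1)+1,\dots,\Lambda_l(n)$.
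Lemma \ref{lem:one} gives $s_b(x)^{(n)}=s_b(x-\Lambda_l(n))$, and then
\begin{equation}\label{eq:S}
\Phi(s_b(x))=S_b(x).
\end{equation}

The states $S_b(x)$ are precisely the 1 soliton states of \cite{HHIKTT},
where the sites are grouped in blocks of length $\theta_n$ instead of
$\theta_n\wedge l$.
Indeed, either grouping produces exactly the following states:
the decreasing word is cut into nonempty pieces, these are put into
consecutive boxes, and all of these boxes except the first and the last are
full.

From now on fix $l>k\ge1$.
For solitons $S,S'$ with these two amplitudes, in either order, write
$S\prec S'$ if $S$ lies to the left of $S'$ with at least $l$ empty boxes
between them.
We then call $S+S'$ an \emph{asymptotic 2 soliton state}.
Its label is the tensor product of the labels of $S$ and $S'$, in this order.

\subsection{Scattering of 2 solitons; capacity one}

Fix $b\in B'_l$ and $c\in B'_k$, and put $\tc\ot\tb=R'(b\ot c)$.

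\begin{proposition}\label{prop:basic}
There are integers $\delta,\delta'$ and basic states $w(x,y)$ $(x,y\in\Z)$
such that
\begin{itemize}
\item[(a)] $T_aw(x,y)=w(x+a\wedge l,\ y+a\wedge k)$ for all $a\ge1$,
\item[(b)] $w(x,y)=s_b(x)+s_c(y)$ whenever $s_b(x)\prec s_c(y)$,
\item[(c)] $w(x,y)=s_{\tc}(y+\delta')+s_{\tb}(x+\delta)$ whenever
$s_{\tc}(y+\delta')\prec s_{\tb}(x+\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $U=T_1^{-k}T_{k+1}$.
On an asymptotic 2 soliton state, (F) shows that $U$ advances the larger
soliton by one site and fixes the smaller one.
Define
\[
w(x,y)=T_1^{\,y}\,U^{x-y+2l}\bigl(s_b(-2l)+s_c(0)\bigr).
\]
Then (b) holds, since its condition is $x-y+2l\le0$.
By (b) and (F), (a) holds for $y-x\ge3l$.
It holds for all $(x,y)$ because $T_a$ commutes with the bijections $T_1$ and
$U$, which shift $(x,y)$ by $(1,1)$ and $(1,0)$.

No two of the states $w(x,0)$ are translates of each other.
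Otherwise a high power of $U^{-1}$ would turn them into states of the form (b)
that are translates but have different gaps.
Up to translation, only finitely many basic states fit into an interval of
given length.
Hence the distance from the first to the last ball of $w(x,0)$ tends to
infinity as $x\to+\infty$.
By Lemma \ref{lem:cons}, $w(x,0)$ has $l+k$ balls and exactly two runs.
So the number $g(x)$ of vacant sites between the runs tends to infinity.

Choose $x_0$ with $g(x_0+1)>g(x_0)\ge l+k$, and put $w=w(x_0,0)$.
Let $l_1$ and $l_2$ be the lengths of its left and right runs.
By (F), $T_a$ moves these runs by $a\wedge l_1$ and $a\wedge l_2$.
By (a) we have $T_kw=T_1^kw$, so $l_1\ge k$.
The state $T_{k+1}w=T_1^k\,w(x_0+1,0)$ has a wider gap than $w$, so
$(k+1)\wedge l_1<(k+1)\wedge l_2$, and hence $l_1\le k$.
Thus $l_1=k$ and $l_2=l$, and we may write
\[
w=s_{c^*}(\delta')+s_{b^*}(x_0+\delta),\qquad c^*\in B'_k,\quad b^*\in B'_l .
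\]
Lemma \ref{lem:cons}(1) gives $c\,b\equiv b^*c^*$, so $c^*\ot b^*=\tc\ot\tb$
by (R1).
This is (c) at $(x_0,0)$.
Applying powers of $U$ and $T_1$ gives (c) in general.
\end{proof}

\subsection{Scattering of 2 solitons; arbitrary capacities}

For arbitrary $\theta_n$, put $P(x,y)=\Phi(w(x,y))$.

\begin{proposition}\label{prop:gen}
With the same $\delta,\delta'$ as in Proposition \ref{prop:basic},
\begin{itemize}
\item[(a)] $T_\kappa P(x,y)=P(x+\kappa\wedge l,\ y+\kappa\wedge k)$ for all
$\kappa\ge1$,
\item[(b)] $P(x,y)=S_b(x)+S_c(y)$ whenever $S_b(x)\prec S_c(y)$,
\item[(c)] $P(x,y)=S_{\tc}(y+\delta')+S_{\tb}(x+\delta)$ whenever
$S_{\tc}(y+\delta')\prec S_{\tb}(x+\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from Propositions \ref{prop:Phi}(1) and \ref{prop:basic}(a).

For (b), let $n$ be the last box occupied by $S_b(x)$.
Then $x+l\le\Lambda_l(n)$ and $y\ge\Lambda_k(n+l)\ge\Lambda_k(n)+l$.
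By Proposition \ref{prop:basic}(a) and (b),
\[
w(x,y)^{(n)}=w\bigl(x-\Lambda_l(n),\,y-\Lambda_k(n)\bigr)
=s_b(x)^{(n)}+s_c(y)^{(n)} ,
\]
where the first soliton lies on sites $\le0$ and the second on sites $>l$.
By Proposition \ref{prop:Phi}(2) and (\ref{eq:S}), $P(x,y)$ agrees with
$S_b(x)$ in the boxes $\le n$ and with $S_c(y)$ in the boxes $>n$.

Part (c) follows in the same way from Proposition \ref{prop:basic}(c), with
$n$ the last box occupied by $S_{\tc}(y+\delta')$.
\end{proof}

It remains to see which soliton is ahead after a long time.

\begin{theorem}\label{th:main}
Let $p^0$ be an asymptotic 2 soliton state with amplitudes $l>k$, and let
$p^t=T_{\kappa_t}p^{t-1}$ for $t\ge1$.
\begin{itemize}
\item[(I)] Suppose that $\min(l,\kappa_t)>\max(k,\theta_n)$ for all large $n$
and $t$, and that $p^0$ has label $b\ot c\in B'_l\ot B'_k$.
Then for all large $t$, $p^t$ is an asymptotic 2 soliton state with label
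$R'(b\ot c)\in B'_k\ot B'_l$.
\item[(II)] Suppose that $\min(l,\theta_n)>\max(k,\kappa_t)$ for all large $n$
and $t$, and that $p^0$ has label $\tc\ot\tb\in B'_k\ot B'_l$.
Then for all large $t$, $p^t$ is an asymptotic 2 soliton state with label
$R'(\tc\ot\tb)\in B'_l\ot B'_k$.
\item[(III)] Suppose that $\theta_n=\theta$ and $\kappa_t=\kappa$ are constant
and satisfy neither inequality.
Then the two solitons have the same mean velocity.
If more than $l$ empty boxes separate them in $p^0$, then every $p^t$ is an
asymptotic 2 soliton state with the label of $p^0$.
\end{itemize}
In (I) and (II) the distance between the outgoing solitons tends to infinity.
\end{theorem}

\begin{proof}
Since $R'$ is a bijection, Proposition \ref{prop:gen}(b) or (c) gives
$p^0=P(x_0,y_0)$ for suitable $b,c,x_0,y_0$.
By Proposition \ref{prop:gen}(a), $p^t=P(x_t,y_t)$, where
\[
x_t=x_0+\sum_{s=1}^t\kappa_s\wedge l,\qquad
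y_t=y_0+\sum_{s=1}^t\kappa_s\wedge k .
\]
Let $\bar a$ be the integer in $[k,l]$ nearest to $a$. Then
\begin{equation}\label{eq:bar}
k\,(a\wedge l)=\bar a\,(a\wedge k),\qquad\qquad
\bar\kappa>\bar\theta\iff\min(l,\kappa)>\max(k,\theta).
\end{equation}
Define $n_t$ by $\Lambda_k(n_t-1)<y_t\le\Lambda_k(n_t)$.
Then $n_t\to\infty$, and $\Lambda_k(n_t)-y_t$ is bounded.
So for any fixed $r$, (\ref{eq:bar}) gives
\begin{equation}\label{eq:lead}
k\bigl(x_t-\Lambda_l(n_t)\bigr)
=\sum_{s=1}^t(\kappa_s\wedge k)(\bar\kappa_s-r)
+\sum_{n=1}^{n_t}(\theta_n\wedge k)(r-\bar\theta_n)+O(1).
\end{equation}

(I) Take $r=\limsup_{n\to\infty}\bar\theta_n$.
Then $\bar\theta_n\le r<\bar\kappa_t$ for large $n$ and $t$, so
(\ref{eq:lead}) tends to $+\infty$.
The increments of $\Lambda_k$ and $\Lambda_l$ lie between $1$ and $l$.
Hence $S_{\tc}(y_t+\delta')$ stays within a bounded distance of box $n_t$,
while $S_{\tb}(x_t+\delta)$ lies to its right at a distance tending to
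infinity.
Apply Proposition \ref{prop:gen}(c).

(II) Take $r=\liminf_{n\to\infty}\bar\theta_n$.
Then $\bar\kappa_t<r\le\bar\theta_n$ for large $n$ and $t$, so
(\ref{eq:lead}) tends to $-\infty$.
Now $S_b(x_t)$ lies to the left of $S_c(y_t)$ at a distance tending to
infinity.
Apply Proposition \ref{prop:gen}(b) and $b\ot c=R'(\tc\ot\tb)$.

(III) Here $\bar\kappa=\bar\theta$, so (\ref{eq:bar}) shows that
$(\kappa\wedge l)/(\theta\wedge l)$ and $(\kappa\wedge k)/(\theta\wedge k)$
have a common value $\nu$.
The soliton $S_b(x)$ occupies the boxes from
$\lfloor x/(\theta\wedge l)\rfloor+1$ to $\lceil(x+l)/(\theta\wedge l)\rceil$,
and likewise for amplitude $k$.
So both free solitons move with mean velocity $\nu$.
The number of empty boxes between them has the form
$\lfloor\alpha+\nu t\rfloor-\lceil\beta+\nu t\rceil$ with constants
$\alpha,\beta$.
This integer lies in $(\alpha-\beta-2,\alpha-\beta]$, so it never drops by
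more than one from its initial value.
Thus Proposition \ref{prop:gen}(b) or (c) applies at all times.
\end{proof}

For constant capacities, the last computation also shows that there is no
collision if the faster soliton starts well ahead.
Theorem 3.10 of \cite{HHIKTT} is the case of constant $\theta_n$ and
$\kappa_t$.
Theorem 3.9 there is contained in (I) with a constant $\kappa_t\ge l$.

\begin{example}
Let $M=3$, $b=34$ and $c=3$, so that $\tc\ot\tb=4\ot33$.
On the sites $-3,\dots,6$, the evolution of basic states under $T_2$ is
\[
\begin{array}{rcl}
w(-4,0)&=&4\,3\,1\,1\,3\,1\,1\,1\,1\,1\\
w(-2,1)&=&1\,1\,4\,3\,1\,3\,1\,1\,1\,1\\
w(0,2)&=&1\,1\,1\,1\,4\,1\,3\,3\,1\,1\\
w(2,3)&=&1\,1\,1\,1\,1\,4\,1\,1\,3\,3 .
\end{array}
\]
Hence $\delta=2$ and $\delta'=-2$.
Now take $\theta=2$ and $\kappa=1$, which is case (II).
The state with $14$ in box $1$ and $33$ in box $4$ is
$S_4(0)+S_{33}(6)=P(4,2)$.
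Eight steps later it is $P(12,10)=S_{34}(12)+S_3(10)$, with $34$ in box $7$
and $13$ in box $11$.
This reproduces Example 2.8 of \cite{HHIKTT}.
\end{example}

\begin{remark}
By Proposition \ref{prop:gen}, the phase shifts measured in the coordinates
$x$ and $y$ do not depend on the capacities.
Their values were not needed above.
By \cite[Theorem 4.6]{FOY} they are $\delta=-\delta'=2k+H(b\ot c)$, where $H$
is the energy function, normalized to vanish on $2\cdots2\ot2\cdots2$.
\end{remark}

\section{Summary}\label{sec:sum}

We have derived the two soliton scattering rule of the $A^{(1)}_M$ automaton
from (R1)--(R3).
Reversibility and the conserved number of runs give the separation, Knuth
equivalence identifies the outgoing labels, and the map $\Phi$ transfers the
result to all capacities.
The three regimes come from comparing $\bar\kappa$ with $\bar\theta$.
We have not considered the relation to the discrete KP equation or the $N$
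soliton formulas in Section 4 of \cite{HHIKTT}, which this proof does not
need.

\begin{thebibliography}{HHIKTT}

\bibitem[B]{B} R.~J. Baxter,
\emph{Exactly solved models in statistical mechanics}, Academic Press (1982).

\bibitem[CS]{CS} D.~A. Croydon and M. Sasada,
Duality between box-ball systems of finite box and/or carrier capacity,
arXiv:1905.00189.

\bibitem[F]{Fu} K. Fukuda,
Box-ball systems and Robinson-Schensted-Knuth correspondence,
J. Algebraic Combin. \textbf{19} (2004) 67--89, arXiv:math/0105226.

\bibitem[FOY]{FOY} K. Fukuda, M. Okado and Y. Yamada,
Energy functions in box ball systems,
Int. J. Mod. Phys. A \textbf{15} (2000) 1379--1392, arXiv:math/9908116.

\bibitem[HHIKTT]{HHIKTT} G. Hatayama, K. Hikami, R. Inoue, A. Kuniba,
T. Takagi and T. Tokihiro,
The $A^{(1)}_M$ automata related to crystals of symmetric tensors,
J. Math. Phys. \textbf{42} (2001) 274--308.
Statement numbers refer to arXiv:math/9912209.

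\bibitem[HKOTY]{HKOTY} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and
Y. Yamada,
Scattering rules in soliton cellular automata associated with crystal bases,
Contemp. Math. \textbf{297} (2002) 151--182, arXiv:math/0007175.

\bibitem[KMN]{KMN} S.-J. Kang, M. Kashiwara, K.~C. Misra, T. Miwa,
T. Nakashima and A. Nakayashiki,
Affine crystals and vertex models,
Int. J. Mod. Phys. A \textbf{7}, Suppl. 1A (1992) 449--484.

\bibitem[KOSTY]{KOSTY} A. Kuniba, M. Okado, R. Sakamoto, T. Takagi and
Y. Yamada,
Crystal interpretation of Kerov-Kirillov-Reshetikhin bijection,
Nucl. Phys. B \textbf{740} (2006) 299--327, arXiv:math/0601630.

\bibitem[KSY]{KSY} A. Kuniba, R. Sakamoto and Y. Yamada,
Tau functions in combinatorial Bethe ansatz,
Nucl. Phys. B \textbf{786} (2007) 207--266, arXiv:math/0610505.

\bibitem[L]{L} J.~E. Littlewood, On the problem of $n$ bodies,
Comm. S\'em. Math. Univ. Lund, Tome Suppl\'ementaire (1952) 143--151.

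\bibitem[NY]{NY} A. Nakayashiki and Y. Yamada,
Kostka polynomials and energy functions in solvable lattice models,
Selecta Math. (N.S.) \textbf{3} (1997) 547--599.

\bibitem[S]{Sh} M. Shimozono,
Affine type A crystal structure on tensor products of rectangles, Demazure
characters, and nilpotent varieties,
J. Algebraic Combin. \textbf{15} (2002) 151--187.

\bibitem[TS]{TS} D. Takahashi and J. Satsuma, A soliton cellular automaton,
J. Phys. Soc. Japan \textbf{59} (1990) 3514--3519.

\bibitem[TNS]{TNS} T. Tokihiro, A. Nagai and J. Satsuma,
Proof of solitonical nature of box and ball systems by means of inverse
ultra-discretization,
Inverse Problems \textbf{15} (1999) 1639--1662.

\end{thebibliography}

\end{document}
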